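\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Divergence and Resummation of Quenched\\[4pt]
Linked Cluster Expansions for Spin Glasses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Quenched dynamical linked cluster expansions give the free energy of a
spin glass as a formal power series, without use of replicas. We
establish the analytic status of this series for Ising spins on
$\mathbb Z^d$ with Gaussian couplings, with or without bond dilution.
It diverges factorially in every dimension. Its Borel transform has a
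logarithmic singularity, caused by single bonds and frustrated
plaquettes, whose amplitude we compute. For $d=2$ this gives the exact
large-order asymptotics. The Borel transform is regular on the real
axis, and a truncated Borel integral reproduces the free energy beyond
all exponential orders. For $d=2,3$ the free energy is quasi-analytic
in an explicit range of temperatures, and there the divergent series
determines it uniquely.
\end{abstract}

\section{Introduction}

Linked cluster expansions are among the oldest systematic tools for
lattice spin systems \cite{wortis}. For spin glasses they have the
advantage that the disorder average can be done exactly in each order
\cite{singh,daboul}. Meyer-Ortmanns and Reisz \cite{MOR} organized this
average as a quenched dynamical linked cluster expansion (QDLCE). They
showed that the quenched free energy is formally a sum over those
multiple-line graphs that are connected in the ordinary sense, so that
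no continuation in the number of replicas is needed. They left the
analytic meaning of the series open, expecting it to converge for many
link actions.

For bounded couplings convergence is standard. For the Gaussian link
action, from which \cite{MOR} starts, there are arbitrarily large
strongly coupled regions at every temperature, of the kind that cause
Griffiths singularities \cite{griffiths}. Fr\"ohlich and Imbrie
\cite{FI} proved exponential clustering in this situation by a
multiscale expansion, see also \cite{BCO}. Von Dreifus, Klein and Perez
\cite{DKP} proved infinite differentiability of quenched correlations,
and Gielis and Maes \cite{GM} bounded cumulants of order $n$ by
$C^n(n!)^2$. Bounds of this kind do not allow a function to be
recovered from its Taylor coefficients. Dimitrova \cite{dimitrova}
computed fifteen terms of the series for the square lattice. She
observed that the series of small clusters have zero radius of
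convergence, asked whether resummation gives the true average, and
tested this numerically on such clusters. Summability has also been
studied for a zero-dimensional disordered model \cite{alvarez}. For the
infinite lattice in $d\ge2$, where graphs of both signs could cancel,
we know of no earlier proof that the series diverges, or that it
determines the free energy.

In this paper we prove divergence for all $d$, with exact asymptotics
for $d=2$. We bound the $n$th temperature derivative of the free energy
by $C^nn!(\ln n)^{(d-1)n/2}$. For $d=2,3$ we show that the series
determines the free energy. In these dimensions the QDLCE is therefore
free of the ambiguity that it was designed to remove from the replica
method.

Sect.~2 defines the model and states the results. Sect.~3 treats the
graphical expansion of the Borel transform. In Sect.~4 we resum the
expansion in blocks. Sect.~5 applies both to the quenched free energy,
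and Sect.~6 lists conclusions and open points.

\section{A Short Primer to the Quenched Series}

Let $d\ge2$. For a bond $e=(x,y)$ of $\mathbb Z^d$, or of a torus of
even side $L$, put $\sigma_e=\sigma_x\sigma_y$ with $\sigma_x=\pm1$.
For finitely supported complex couplings $J$ we write
\[
 H_J=\sum_eJ_e\sigma_e,\qquad Z(J)=\av{e^{H_J}}_0,\qquad W(J)=\ln Z(J).
\]
Here $\av\cdot_0$ is the uniform spin average, and $\av\cdot_J$ will be
the normalized average with weight $e^{H_J}$. The logarithm is
continued along the segment from $0$ to $J$. Since the lattice is
bipartite, $Z$ is even in $J$.

The link variables $U_e$ are independent. Each is standard Gaussian
with probability $p\in(0,1]$ and zero otherwise, so that $p=1$ is the
Gaussian Edwards--Anderson model. Their average is denoted by
$[[\cdot]]$. The quenched free energy density, in the normalization of
\cite{MOR}, is
\[
 f(\beta)=\lim_{L\to\infty}f_L(\beta),\qquad
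 f_L(\beta)=L^{-d}\,[[W(\beta U)]].
\]
The QDLCE is the formal series $\sum_{n\ge1}a_n\beta^{2n}$ obtained by
averaging the Taylor series of $L^{-d}W(\beta U)$ term by term, with
$L\to\infty$ in each order. By \cite{MOR}, $a_n$ is the sum of the
weights of the graphs in $\overline\cG_{0,0}(2n)$. We use the Borel
transform adapted to the Gaussian kernel,
\begin{equation}\label{borel}
 b(r)=\sum_{n\ge1}\frac{a_n}{(2n-1)!!}\,r^{2n}.
\end{equation}
For an undiluted chain it would be $\ln\cosh r$. We set
\[
 N=dp+2d(d-1)p^4,\qquad\mbox{so that $N=d(2d-1)$ for $p=1$.}
\]

\begin{theorem}\label{t1}
The series (\ref{borel}) converges for $|r|<\sqrt3/2$. It continues
holomorphically along the whole real axis and along
$i(-\frac\pi2,\frac\pi2)$. For some $\zeta_0>0$ it continues further to
$r=i(\frac\pi2-\zeta)$ with $0<|\zeta|<\zeta_0$,
$|\arg\zeta|<\frac{3\pi}4$, and there
\begin{equation}\label{sing}
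 b'(r)=N\tanh r+O(|\zeta|^{-1/2}).
\end{equation}
Hence $8/\pi^2\le\limsup_n(|a_n|/n!)^{1/n}\le8/3$, and the QDLCE
diverges for every $\beta\ne0$. For $d=2$,
\begin{equation}\label{large}
 a_n=N\,(-1)^{n+1}\,\frac{(2n-1)!!}{n}\Big(\frac2\pi\Big)^{2n}
 \big(1+O(n^{-1/2})\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
For all sufficiently small $\beta>0$ and all $1\le R\le\beta^{-1/10}$,
\begin{equation}\label{sum}
 \Big|f(\beta)-\frac1{\sqrt{2\pi}\,\beta}\int_{-R}^Rb(r)\,
 e^{-r^2/2\beta^2}dr\Big|\le e^{-R^2/3\beta^2}.
\end{equation}
\end{theorem}

Thus there is no nonperturbative ambiguity of size $e^{-S/\beta^2}$,
however large $S$ is. To remove the remaining error we need, as in
Watson's theorem \cite{sokal}, a class of functions with a uniqueness
property. Fix any $\beta_0>0$ with
\begin{equation}\label{range}
 [[1-e^{-2\beta_0|U_e|}]]<p_c,
\end{equation}
where $p_c$ is the bond percolation threshold of $\mathbb Z^d$. For
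$p\le p_c$ this is no restriction. Put
$\xi=\xi(\beta)=1+\ln(\beta_0/\beta)$.

Let $\cQ$ be the vector space of functions $u$ on $(0,\beta_0]$ with
the following property. There is $C\ge1$ such that for all integers
$\ell,j\ge1$ some function $u_{\ell j}$, holomorphic in
$|\arg\beta|<\pi/4$, satisfies
\begin{align}
 |u_{\ell j}(\beta)|&\le C^j\,[\cos(2\arg\beta)]^{-Cj\ell^d},
 &&|\arg\beta|<\pi/4,\label{q1}\\
 |u(\beta)-u_{\ell j}(\beta)|&\le(Cje^{-\ell\xi})^j,
 &&0<\beta\le\beta_0.\label{q2}
\end{align}
This space depends only on $d$ and $\beta_0$. It contains all functions
that are bounded and holomorphic in the sector.

\begin{theorem}\label{t3}
The function $f(\beta)/\beta$ belongs to $\cQ$. On compact subsets of
$(0,\beta_0)$,
\begin{equation}\label{dc}
 |f^{(n)}(\beta)|\le C^n\,n!\,(\ln n)^{(d-1)n/2},\qquad n\ge2.
\end{equation}
For $d=2,3$, $f$ is quasi-analytic on $(0,\beta_0)$, and it is the only
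function with $f/\beta\in\cQ$ that satisfies (\ref{sum}) for small
$\beta$. The coefficients $a_n$ thus determine $f$ on all of
$(0,\beta_0]$.
\end{theorem}

Below, $C$ and $c$ are positive constants that may change from line to
line. They never depend on the volume or on the size of a cluster. By
$\gamma$ we denote a standard Gaussian vector, with expectation $\E$.

\section{Graphical expansion of the Borel transform}

\subsection{Clusters and weights}

As is usual in series work \cite{singh,daboul}, we collect all embedded
graphs that cover the same set $A$ of bonds. Let $J_A$ be the
restriction of $J$ to $A$, and define
\[
 D_eF=F-F|_{J_e=0},\qquad D_S=\prod_{e\in S}D_e,\qquad
 W_A(J)=D_AW(J_A).
\]
Then $W=\sum_AW_A$. The weight $W_A$ vanishes unless $A$ is connected
and all its couplings are nonzero. If $W_A^{(2n)}$ is its homogeneous
part of degree $2n$, we therefore have
\begin{equation}\label{an}
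 a_n=\sum_{[A]}p^{|A|}\;\E\,W_A^{(2n)}(\gamma).
\end{equation}
The sum runs over translation classes of connected sets, of which at
most $C^k$ have $k$ bonds.

For real $J$ we have $Z\ge1$ and $|W_A|\le2^{|A|}\|J_A\|_1$. Splitting
the bonds into $2d$ matchings and using H\"older's inequality gives
\begin{equation}\label{upper}
 |Z(J)|\le\prod_e\big(\cosh2d|J_e|\big)^{1/2d}\le e^{d\|J\|_2^2}.
\end{equation}

We recall a standard fact about weak couplings. There is $\delta_0>0$
such that for complex $h$ with $\|h\|_\infty\le\delta_0$, and with any
set of spins fixed, the partition function is nonzero and every free
spin has $|\av{\sigma_x}|\le\frac12$. The complex probability
$P_h(\tau)$ of a configuration $\tau$ on $n$ sites is then a product of
$n$ factors $(1\pm\av{\sigma_x})/2$, so that
\begin{equation}\label{weak}
 \sum_\tau|P_h(\tau)|\le2^n,\qquad|\ln(2^nP_h(\tau))|\le n.
\end{equation}
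The proof is by induction on the number of free spins. Adding a spin
$x$ multiplies the partition function by $\av{\cosh v}$, with
$v=\sum_yh_{xy}\sigma_y$, and its mean is $\av{\sinh v}/\av{\cosh v}$.
By (\ref{weak}) for the smaller system, these two averages are close to
$1$ and $0$ when $\delta_0$ is small.

Let $Q(J)=\{(s_eJ_e)_e:0\le s_e\le1\}$.

\begin{lemma}\label{l1}
Let $J$ be supported on a set $A$ of $k\ge1$ bonds, let $S\subset A$
and $R\ge1$. Then
\begin{equation}\label{diff}
 |D_SW(J)|\le\frac k\delta\prod_{e\in S}\frac{2|J_e|}\delta
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $\|J\|_2\le R$ and $|Z|\ge c_0>0$ on $Q(J)$. Here
$\delta>0$ depends only on $d,R,c_0$.
\item[(b)] $\delta=c/R^2$, $\|{\rm Im}\,J\|_\infty\le\delta$ and
$\sum_{e:|J_e|>\delta}|J_e|^2\le R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B\subset\{e:|J_e|>\delta\}$. It suffices to show that $W(J_B+h)$
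is holomorphic and bounded by $k/\delta$ for $h\in\mathbb C^A$,
$\|h\|_\infty\le\delta$. Indeed, each $D_e$ with $|J_e|\le\delta$ then
gives a factor $2|J_e|/\delta$ by the Schwarz lemma, and every other
$D_e$ gives a factor $2\le2|J_e|/\delta$.

In case (a) write $J_B=J'+J''$, where $J'$ contains the couplings of
modulus greater than $\delta_0/2$. These touch $n\le CR^2$ sites.
Summing over the configurations $\tau$ on those sites,
\[
 Z(J_B+h)=Z(J''+h)\,\Phi(h),\qquad
 \Phi(h)=\sum_\tau e^{H_{J'}(\tau)}P_{J''+h}(\tau).
\]
By (\ref{weak}), $|\Phi|\le C(R)$ for $\|h\|_\infty\le\delta_0/2$. By
(\ref{upper}), $|\Phi(0)|\ge c_0e^{-dR^2}$. For small $\delta$ the
Schwarz lemma gives $|\Phi(h)/\Phi(0)-1|\le\frac12$. Moreover
$|W(J''+h)-W(J'')|\le4k\|h\|_\infty$ by (\ref{weak}). Finally
$|W(J_B)|\le C(R,c_0)$, because along the segment from $0$ to $J_B$ the
derivative of $Z$ is bounded by (\ref{upper}) and $|Z|\ge c_0$.

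In case (b) we apply the same decomposition to ${\rm Re}\,J_B$, with
$\|h\|_\infty\le2\delta$. All terms of $\Phi(0)$ are now positive. By
(\ref{weak}) and the Schwarz lemma, $h$ changes each by a factor
$e^{O(n\delta)}$. So $|\Phi(h)/\Phi(0)-1|\le\frac12$ already for
$\delta=c/R^2$. Also $0\le W({\rm Re}\,J_B)\le dR^2$.
\end{proof}

\subsection{Zeros of the partition function}

Let $\cB$ be the set of real, finitely supported couplings $g$ on
$\mathbb Z^d$ with $\|g\|_2\le1$, and let
\[
 \cU=\{r\in\mathbb C:\ \inf_{g\in\cB}|Z(rg)|>0\}.
\]
By (\ref{upper}) the functions $r\mapsto Z(rg)$ are locally
equicontinuous. Hence $\cU$ is open, and the infimum is bounded below
on its compact subsets. Clearly $\cU$ is star-shaped and contains $\R$.

Let $\Omega\subset\cB$ consist of two kinds of unit vectors: those
equal to $\pm1$ on a single bond, and those equal to $\pm\frac12$ on the
four bonds of a plaquette, with negative product. For
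$\omega\in\Omega$, $H_\omega$ takes only the values $\pm1$.

\begin{lemma}\label{l2}
\begin{itemize}
\item[(a)] $\cU$ contains the disc $|r|<\sqrt3/2$ and the segment
$i(-\frac\pi2,\frac\pi2)$.
\item[(b)] For every $\epsilon>0$, $|Z(rg)|$ is bounded away from zero,
uniformly for $r$ near $i\pi/2$ and $g\in\cB$ at $\ell^2$-distance at
least $\epsilon$ from $\Omega$.
\item[(c)] For $d=2$, $\cU$ contains all $r\ne\pm i\pi/2$ with
$|r|\le\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X$ be the matrix of the $g_e$ between even and odd sites. Sum
over the odd spins, linearize with a Gaussian vector, and sum over the
even spins. Using $\cosh t\le e^{t^2/2}$ twice, we get for $0\le a<1$
\[
 Z(ag)\le\E\,e^{a^2\|X\gamma\|_2^2/2}
 =\det(1-a^2X^TX)^{-1/2}\le(1-a^2)^{-1/2}.
\]
The Taylor coefficients of $Z(rg)$ are nonnegative. So
$|Z(rg)-1|\le(1-|r|^2)^{-1/2}-1<1$ in the disc.

The function $q(t)=\cos t+t^2/\pi-\pi/4$ is nonnegative and vanishes
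only at $\pm\pi/2$, as its derivative shows. The segment lies in $\cU$
because, for real $\rho$,
\begin{equation}\label{cos}
 Z(i\rho g)=\av{q(\rho H_g)}_0
 +\frac1\pi\Big(\frac{\pi^2}4-\rho^2\|g\|_2^2\Big).
\end{equation}
This is the classical argument for the first zero of a characteristic
function.

(b) By equicontinuity it is enough to take $r=i\pi/2$. Suppose that
$Z(i\pi g/2)\to0$ along a sequence. By (\ref{cos}), $\|g\|_2\to1$ and
$H_g^2\to1$ in probability. All moments are bounded by (\ref{upper}),
so ${\rm Var}\,H_g^2\to0$. Two bonds share at most one plaquette, which
gives
\[
 \tfrac14{\rm Var}\,H_g^2={\sum}'g_e^2g_{e'}^2+\sum_{\Box}
 \big[(g_1g_2+g_3g_4)^2+(g_1g_3+g_2g_4)^2+(g_1g_4+g_2g_3)^2\big].
\]
The first sum is over pairs of distinct bonds that share no plaquette.
In the second, $g_1,\dots,g_4$ are the couplings of the plaquette.

A bond shares a plaquette with boundedly many others. Since the first
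sum tends to zero, $\max|g_e|$ stays bounded below, and the mass of $g$
concentrates on the largest bond and these neighbours. After
translations, a subsequence converges in $\ell^2$ to a unit vector for
which all the squares vanish. If two of its couplings are nonzero, they
lie in a plaquette whose four couplings have equal modulus and negative
product. No fifth bond shares a plaquette with each of these four. So
the limit lies in $\Omega$.

(c) We use the norm estimate of Lis \cite{lis} for the Kac--Ward matrix
and include its derivation. For complex $t_e$ put
$\theta_e=\arctan|t_e|$, and let $\Theta$ be the adjacency matrix with
weights $\theta_e$. We claim that
\begin{equation}\label{kw}
 \|\Theta\|<\pi/2\quad\Longrightarrow\quad
 Y(t):=\Big\langle\prod_e(1+t_e\sigma_e)\Big\rangle_0\ne0.
\end{equation}
The Kac--Ward formula \cite{KLM} states that $Y^2=\det(1-\Lambda)$. The
matrix is indexed by directed bonds. Its entry $\Lambda_{ee'}$ is
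$t_ee^{i\angle(e,e')/2}$ if $e'$ continues $e$ without reversing it,
where $\angle$ is the turning angle, and is zero otherwise.

Put $\psi=(\frac\pi2-\Theta)^{-1}{\bf1}>0$ and
$\alpha_{xy}=\theta_{xy}\psi_y/\psi_x$, so that
$\sum_y\alpha_{xy}<\pi/2$. The Taylor coefficients of $\tan$ are
nonnegative, so Cauchy--Schwarz gives
$\tan\alpha_{xy}\tan\alpha_{yx}\ge|t_{xy}|^2$. We can thus factor
$t_{xy}=v_{xy}v_{yx}$ with $|v_{xy}|^2\le\tan\alpha_{xy}$.

Moving one factor $v$ from the rows to the columns leaves the
determinant unchanged. Up to a permutation and diagonal unitary
matrices, the new matrix is a direct sum over sites $x$ of the
Hermitian blocks $i\,{\rm sgn}(y-y')|v_{xy}||v_{xy'}|$, where the
neighbours of $x$ are ordered by angle. The principal minors of the
matrix ${\rm sgn}(y-y')$ are $1$ in even size and $0$ in odd size. For
real $s$, the characteristic polynomial of a block is therefore
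${\rm Re}\prod_y(s+i|v_{xy}|^2)$. It has no zero with $|s|\ge1$, because
$\sum_y\arctan|v_{xy}|^2<\pi/2$. The matrix has norm less than $1$,
which proves (\ref{kw}).

Now fix $r$ as in (c) and let $t_e=\tanh rg_e$. Comparing the series of
$\tanh$ and $\tan$ gives $\theta_e\le\frac\pi2|g_e|$. The inequality is
strict for $g_e\ne0$, and uniformly so for $\frac18\le|g_e|\le1$. If all
$|g_e|\le\frac18$, then $\|\Theta\|\le\pi/4$. Otherwise
$\|\Theta\|\le\|\theta\|_2\le\pi/2-c$, where the first inequality holds
because the lattice is bipartite.

By (\ref{kw}) and concavity of $\arctan$, $Y(zt)\ne0$ for
$|z|\le1+c$, uniformly in $g$. On this disc $|Y(zt)|\le C$, by
(\ref{upper}) and $|1+w|\le\exp({\rm Re}\,w+|w|^2/2)$. Since $Y(0)=1$,
Harnack's inequality for $\ln C-\ln|Y(zt)|$ gives $|Y(t)|\ge c$.
Finally $Z(rg)=Y(t)\prod_e\cosh rg_e$, and $|\ln\cosh rg_e|\le Cg_e^2$.
\end{proof}

\subsection{Convergence in the Borel plane}

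For $|A|=k$ regard $\R^A$ as a coordinate subspace of $\R^{2k+1}$, and
let $\nu$ be the uniform probability measure on the unit sphere
$S^{2k}$. As in the solution of the wave equation by spherical means,
we define
\begin{equation}\label{ba}
 b_A(r)=\int\cD_k\,W_A(rg)\,d\nu(g),\qquad
 \cD_k=\prod_{i=0}^{k-1}\Big(1+\frac{r\partial_r}{2i+1}\Big).
\end{equation}
The operator $\cD_k$ multiplies $r^{2n}$ by
$\E\|\gamma\|_2^{2n}/(2n-1)!!$, with $\gamma\in\R^{2k+1}$. The
coefficient of $r^{2n}$ in $b_A$ is therefore
$\E W_A^{(2n)}(\gamma)/(2n-1)!!$, and (\ref{an}) becomes
\begin{equation}\label{bsum}
 b=\sum_{[A]}p^{|A|}\,b_A.
\end{equation}

Let $|r|\le R$ with $R\ge1$, and let $F$ be holomorphic on the disc of
radius $\epsilon\le1$ about $r$. We apply the factors of $\cD_k$ one at
a time, shrinking the radius by $\epsilon/k$ each time. Cauchy's
estimate and $k^k\le e^k(2k-1)!!$ give
\begin{equation}\label{cauchy}
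 |\cD_kF(r)|\le(CR/\epsilon)^k\sup|F|.
\end{equation}
On the sphere, $\prod_{e\in A}|g_e|\le k^{-k/2}$. So Lemma~\ref{l1}(a)
yields $|b_A|\le(C/\sqrt k)^k$ on each compact subset of $\cU$. This
decay beats the number of clusters, and (\ref{bsum}) converges to a
holomorphic function on all of $\cU$. With Lemma~\ref{l2}(a) this
proves the first two assertions of Theorem~\ref{t1}.

On the real axis we use Lemma~\ref{l1}(b) and $\epsilon=c/R^2$ instead.
This gives, with $C$ independent of $R\ge1$,
\begin{equation}\label{real}
 |b_A(r)|\le(CR^8/\sqrt k)^k,\qquad|b(r)|\le e^{CR^{16}},
 \qquad-R\le r\le R.
\end{equation}

\subsection{The singularity and the large orders}

Fix a small $\eta_0$, and then a small $\zeta_0$. At most $Ck$ vectors
$\omega\in\Omega$ are supported in $A$. Around each we take the cap in
$S^{2k}$ defined by $g\cdot\omega=\sqrt{1-\eta^2}$ with
$0\le\eta<\eta_0$. The caps are disjoint. We split the integral
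(\ref{ba}) accordingly for real $\zeta>0$, and continue each part in
$\zeta$.

Call a term \emph{regular} if it is holomorphic and bounded by
$(C/\sqrt k)^k$ in a fixed disc about $i\pi/2$. By (\ref{cauchy}), the
regular terms of all clusters together contribute $O(1)$ to $b'$.

Let $g$ lie outside the caps. Every $g'\in Q(g_A)$ satisfies
$\|g-g'\|_2^2\le1-\|g'\|_2^2$. If $g'$ were close to some
$\omega\in\Omega$, then $\omega$ would be supported in $A$, and $g$
would lie in its cap. So $Q(g_A)$ keeps a fixed distance from $\Omega$.
By Lemmas~\ref{l2}(b) and \ref{l1}(a), $W_A(rg)$ is regular.

Now let $g$ lie in the cap of $\omega$. Let $P$ be the support of
$\omega$ and $S=A\setminus P$, so that $|S|\ge k-4$. We have
\[
 W_A(rg)=\sum_{B\subset P}(-1)^{|P\setminus B|}D_SW(rg_{B\cup S}).
\]
For $B\ne P$ we have $\|g_{B\cup S}\|_2^2\le4/5$, and the term is
regular by the same two lemmas. For $B=P$ write
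\[
 rg_A=\tau\omega+v,\qquad\tau=r\sqrt{1-\eta^2},\qquad
 \omega\cdot v=0,\qquad\|v\|_2\le2\eta.
\]
Since $H_\omega=\pm1$, there is the exact formula
\begin{equation}\label{exact}
 W(\tau\omega+v)=\ln\cosh\tau+W(v)
 +\ln\big(1+\av{H_\omega}_v\tanh\tau\big).
\end{equation}
The operator $D_S$ acts only on $v$ and preserves $\omega\cdot v=0$. We
treat the three terms in turn.

The first survives only if $A=P$. The normalization of $\cD_k$ gives
\[
 \int\cD_k\ln\cosh(r\,g\cdot\omega)\,d\nu(g)=\ln\cosh r,
\]
and the integrand is regular outside the caps of $\pm\omega$. So each
pair $\pm\omega$ contributes $\ln\cosh r$ and a regular term. Per site
there are $d$ bonds with one pair each, and $d(d-1)/2$ plaquettes with
four pairs each. With the factors $p^{|A|}$ the total is
$N\ln\cosh r$.

The second term, $D_SW(v)$, is regular by (\ref{weak}) and the Schwarz
lemma.

For the third term, note that $\av{H_\omega}_v$ is odd in $v$ and
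bounded for $\|v\|_\infty\le\delta_0$. Its linear part is
$\omega\cdot v=0$. Hence $|\av{H_\omega}_v|\le C\eta^3$, even if the
$v_e$ with $e\in S$ vary freely over $|v_e|\le2\eta$. Put
$\kappa=|\zeta|+\eta^2$. As $|\arg\zeta|<3\pi/4$,
\[
 |i\pi/2-\tau|=\Big|\zeta\sqrt{1-\eta^2}
 +\tfrac\pi2\big(1-\sqrt{1-\eta^2}\big)\Big|\ge c\kappa.
\]
So $|\tanh\tau|\le C/\kappa$ on a disc of radius $c\kappa$ about $r$,
and there the logarithm is bounded by $C\eta^3/\kappa\le C\eta$. By the
Schwarz lemma, its image $T$ under $D_S$ obeys
\[
 |T|\le C\eta\prod_{e\in S}\frac{|v_e|}\eta\le\eta\,(C/\sqrt k)^k.
\]
Under $\nu$ the variable $\eta$ has density at most $C^k\eta^{2k-1}$ on
the cap. By (\ref{cauchy}) and one more Cauchy estimate, the
contribution of $T$ to $b_A'$ is at most
\[
 \Big(\frac C{\sqrt k}\Big)^k\int_0^{\eta_0}
 \frac{\eta^{2k}\,d\eta}{(|\zeta|+\eta^2)^{k+1}}
 \le\Big(\frac C{\sqrt k}\Big)^k\frac\pi2\,|\zeta|^{-1/2}.
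\]
Summation over $\omega$ and $[A]$ proves (\ref{sing}). The radius of
convergence $\varrho$ of $b$ thus lies in $[\sqrt3/2,\pi/2]$, and
$\limsup(|a_n|/n!)^{1/n}=2/\varrho^2$.

For $d=2$ consider $r(b'(r)-N\tanh r)$ as a function of
$z=-4r^2/\pi^2$. By Lemma~\ref{l2}(c) and (\ref{sing}) it is
holomorphic and $O(|1-z|^{-1/2})$ in a domain $|z|<1+\epsilon$,
$|\arg(z-1)|>\pi/3$. The Taylor coefficients of such a function are
$O(n^{-1/2})$ \cite{FO}. Those of $r\tanh r$ are $-2+O(9^{-n})$. This
gives (\ref{large}) and completes the proof of Theorem~\ref{t1}.

For $p=1$, (\ref{large}) says that the ratio of the square lattice
coefficients to those of the chain tends to $6$. The published orders
\cite{dimitrova} are not yet asymptotic: the ratio rises to $7.94$ at
$n=13$ and has only begun to fall at $n=15$.

\section{Resummation in blocks}

We now turn from the series to the function $f$ and prove that
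$f/\beta\in\cQ$. The aim is to approximate
\[
 f_L'(\beta)=d\,[[U_{e_0}\av{\sigma_{e_0}}_{\beta U}]]
\]
by terms that depend on as few couplings as possible. In such terms one
can continue the distribution of the disorder to complex parameters, an
idea familiar from the Anderson model \cite{CFS}.

Divide the lattice into cubes of side $l=C_1\ell$, where $C_1$ is a
large integer. A \emph{block} consists of the bonds $(x,x+\hat\mu)$
whose base point $x$ lies in a given cube. Distances between blocks are
measured in the maximum norm of their labels, and blocks at distance
$1$ are adjacent. For a block $\Lambda$, let $R_\Lambda$ be the
operation that sets all its couplings to zero.

At the start only the block of $e_0$ is \emph{active}. In a fixed order
we choose an unexamined block $\Lambda$ adjacent to an active one, and
apply $1=R_\Lambda+(1-R_\Lambda)$ to $\av{\sigma_{e_0}}_J$. In the
second term $\Lambda$ becomes active. We stop when $n=7^d(j+1)$ new
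blocks are active, and call the result a \emph{remainder term}. If we
run out of blocks to examine before that, the term is \emph{complete}.
At most $3^d(n+1)$ blocks are examined on each branch, so there are at
most $C^j$ terms. We assume $L\ge Cjl$.

In a complete term the active blocks are cut off from the rest of the
lattice. Such a term is a function $F(J)$ of $K\le Cj\ell^d$ couplings,
independent of $L$, with $|F|\le2^n$. We write
$[[U_{e_0}F(\beta U)]]$ as an integral over real $J=\beta U$. The
Gaussian density of variance $\beta^2$ is holomorphic in $\beta$ for
$|\phi|<\pi/4$, where $\phi=\arg\beta$. Its modulus is
$(\cos2\phi)^{-1/2}$ times the density of variance
$|\beta|^2/\cos2\phi$. So the average continues to the sector, with
\begin{equation}\label{complete}
 \big|[[U_{e_0}F(\beta U)]]\big|\le2^n(\cos2\phi)^{-(K+1)/2}.
\end{equation}

In a remainder term we can select $j$ active blocks that have distance
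at least $4$ from each other and from the block of $e_0$. For these we
write $1-R_\Lambda$ as an integral of derivatives. The other factors
$1-R_\Lambda$ are multiplied out. The term is then at most
\begin{equation}\label{rem}
 2^n\sum_{e_1,\dots,e_j}\prod_{i=1}^j|J_{e_i}|\,
 \sup_{J'\in Q(J)}
 \big|\av{\sigma_{e_0};\sigma_{e_1};\dots;\sigma_{e_j}}_{J'}\big|.
\end{equation}
Here $e_i$ runs over the $i$th selected block, and the semicolons
denote the joint cumulant.

Let $B_i$ be the box of radius $l$ about the base point of $e_i$. Given
all spins outside these boxes, the boxes are independent. The cumulant
is built from moments that contain each $\sigma_{e_i}$ at most once. So
for $i\ge1$ we may replace $\sigma_{e_i}$ by its conditional
expectation $Y_i$. A cumulant is also unchanged when constants are
subtracted from its entries. The formula for cumulants in terms of
moments therefore gives
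\begin{equation}\label{cum}
 \big|\av{\sigma_{e_0};\dots;\sigma_{e_j}}_{J'}\big|
 \le(j+1)^{j+1}\prod_{i=1}^j{\rm osc}\,Y_i.
\end{equation}

The oscillation is controlled by Newman's random cluster comparison
\cite{newman,GHM}:
\[
 {\rm osc}\,Y_i\le2\pi_i(J).
\]
Here $\pi_i(J)$ is the probability that an endpoint of $e_i$ is joined
to the complement of $B_i$ in independent percolation with parameters
$p_e=1-e^{-2|J_e|}$. We recall the reason. In the joint spin and bond
measure for $J'\in Q(J)$, a bond is open with conditional probability
at most $p_e$. Explore the independent cluster of the complement of
$B_i$, and sample the bonds of the joint measure with the same uniform
variables. On the sites that are not reached, the spins have the free
Gibbs distribution, whatever the boundary condition was.

The variables $U_{e_0}$, $J_{e_i}$ and $\pi_i(J)$, $1\le i\le j$, are
mutually independent. The average $[[\pi_i]]$ is a connection
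probability in homogeneous percolation of density $[[p_e]]\le2\beta$,
which is subcritical by (\ref{range}). Hence
$[[\pi_i]]\le Ce^{-cl\xi}$. For bounded $\xi$ this is the exponential
decay of subcritical percolation \cite{grimmett}, and for large $\xi$
it follows by counting paths. By (\ref{rem}) and (\ref{cum}), all
remainder terms together contribute to $f_L'$ at most
\[
 (Cj\,l^de^{-cl\xi})^j\le(Cje^{-\ell\xi})^j,
\]
provided $C_1$ is large.

We insert the sum of the complete terms into
$f_L(\beta)/\beta=\int_0^1f_L'(s\beta)\,ds$ and call the result
$u_{\ell j}$. It satisfies (\ref{q1}) by (\ref{complete}), and it
satisfies (\ref{q2}) with $u=f_L/\beta$ for all $L\ge Cjl$. Letting
$L\to\infty$ gives $f/\beta\in\cQ$. The choice $j=1$,
$\ell=\lfloor cL\rfloor$ gives in addition
\begin{equation}\label{size}
 |f(\beta)-f_L(\beta)|\le Ce^{-cL},\qquad\beta\le\beta_0.
\end{equation}

\section{Applications to the quenched free energy}

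\subsection{The Borel integral}

We prove Theorem~\ref{t2}. Put
\[
 K=\lceil R^2/\beta^2\rceil,\qquad R_1=C_2R,\qquad
 L=2\lceil\beta^{-3}\rceil,\qquad\eta=\sqrt\beta,
\]
with a large constant $C_2$. All estimates are for small $\beta$,
uniformly in $1\le R\le\beta^{-1/10}$. Since $K\ll L$, the clusters on
the torus with at most $K$ bonds contribute to $f_L$ exactly
\[
 S_K=\sum_{[A]:|A|\le K}p^{|A|}\,\E\,W_A(\beta\gamma).
\]

We first show that the larger clusters are negligible. For $J=\beta U$
let $\cG$ be the event $\sum_{e:|J_e|>\eta}J_e^2\le R_1^2$, and put
$q=\lfloor R_1^2/\eta^2\rfloor+1=O(\beta K)$. Outside $\cG$ the squares
of some $q$ couplings add up to more than $R_1^2$. Hence
\[
 {\rm Prob}(\cG^c)\le(dL^d)^q\,2^{q/2}\,e^{-R_1^2/4\beta^2}
 =e^{o(K)-R_1^2/4\beta^2}.
\]
The sum of the large clusters is $W-\sum_{|A|\le K}W_A$. Its $L^2$ norm
is at most $L^dC^K$, with $C$ independent of $C_2$. For large $C_2$,
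Cauchy--Schwarz shows that $\cG^c$ contributes at most $e^{-K}$ to
$f_L-S_K$.

On $\cG$, Lemma~\ref{l1}(b) applies with $\delta=c/R_1^2$, and
$\eta/\delta\le C\beta^{3/10}$. At most $q$ couplings exceed $\eta$, so
for $|A|=k$
\[
 |W_A(J)|\le\frac k\delta\,(C\beta^{3/10})^k\,(R_1/\eta)^q.
\]
Since $\delta^{-1}(R_1/\eta)^q=e^{o(K)}$, the sum over all clusters
with $k>K$ is at most $L^de^{-K}$. With (\ref{size}) we obtain
$f=S_K+O(e^{-K})$.

Next let $\gamma\in\R^K$. For $|A|\le K$, the means of $W_A(rg)$ and of
$b_A(rg_1)$ over $g\in S^{K-1}$ are real analytic in $r\in\R$, and they
have the same Taylor series at $0$. They are thus equal. For the event
${\cal E}=\{\beta\|\gamma\|_2\le R_1\}$ it follows that
\[
 \E\big[W_A(\beta\gamma)\,{\bf1}_{\cal E}\big]
 =\E\big[b_A(\beta\gamma_1)\,{\bf1}_{\cal E}\big].
\]
We have ${\rm Prob}({\cal E}^c)\le2^{K/2}e^{-R_1^2/4\beta^2}$, so
inserting ${\bf1}_{\cal E}$ changes $S_K$ by at most $e^{-K}$. By
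(\ref{real}), $|b_A|\le(C\beta^{3/10})^k$ on $[-R_1,R_1]$ for $k>K$. We
can therefore complete the sum (\ref{bsum}) and get
\[
 f(\beta)=\E\big[b(\beta\gamma_1)\,{\bf1}_{\cal E}\big]+O(e^{-K}).
\]

Finally we replace $\cal E$ by $\{|\beta\gamma_1|\le R\}$. The two
events differ with probability $O(e^{-R^2/2\beta^2})$. On their union,
(\ref{real}) bounds $|b(\beta\gamma_1)|$ by
$e^{CR^{16}}=e^{o(R^2/\beta^2)}$. This proves (\ref{sum}).

\subsection{Quasi-analyticity}

Let $u\in\cQ$. For large integers $s$ put $u_s=u_{\ell j}$ with
$\ell=2s$ and $j=2^s$, and put $M_s=s2^s$. By (\ref{q2}),
$|u-u_s|\le e^{-M_s}$ on $(0,\beta_0]$. By (\ref{q1}), $u_s$ and
$u_{s+1}$ are bounded by $e^{M_s/3}$ in the sector
$|\arg\beta|\le cs^{-(d-1)/2}$, if $c$ is small.

Apply the two-constants theorem to $u_{s+1}-u_s$ in half-discs centred
on a compact set $I\subset(0,\beta_0)$. It gives
$|u_{s+1}-u_s|\le2e^{-M_s/3}$ within distance $cs^{-(d-1)/2}$ of $I$.
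Cauchy's estimate then yields, on $I$,
\[
 |u^{(n)}|\le C^nn!\sum_{s\ge1}s^{(d-1)n/2}e^{-M_s/3}.
\]
For $s\ge C\ln n$ the summand is at most $e^{-M_s/6}$. The sum is
therefore at most $C^n(\ln n)^{(d-1)n/2}$, which proves (\ref{dc}).

For $d\le3$ the $n$th root of this bound on $f^{(n)}$ is at most
$Cn\ln n$. Since $\sum1/(n\ln n)=\infty$, the Denjoy--Carleman theorem
\cite{rudin} applies. Within this class, a function is determined by
its derivatives at any one point of $(0,\beta_0)$.

\subsection{Recovering the free energy from the series}

The point $\beta=0$ needs a separate argument.

\begin{lemma}\label{l3}
Let $d\le3$, $\alpha>2$ and $u\in\cQ$. If
$|u(\beta)|\le\exp(-e^{\alpha\xi})$ for all small $\beta$, then $u=0$.
\end{lemma}

\begin{proof}
We say that the \emph{bound $(\xi,m)$} holds if $|u|\le e^{-M}$, with
$M=e^m$, for all $\beta$ with $\xi(\beta)\ge\xi$. By assumption the
bound $(\xi_0,\alpha\xi_0)$ holds for every large $\xi_0$. We shall
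transport it to $\xi=1$.

\emph{One step.} Suppose that the bound $(\xi,m)$ holds, with $m$ large
and $\xi\le m$. Let $\xi'=\xi-\Delta\ge1$ and $0<\phi<\pi/4$. With $C$
as in (\ref{q2}), choose
\[
 \ell=\lceil2\ln(CM)/\xi'\rceil,\qquad j=\lceil M/\ln(CM)\rceil.
\]
Then $|u-u_{\ell j}|\le e^{-M}$ for $\xi(\beta)\ge\xi'$. Since $d\le3$,
(\ref{q1}) gives $|u_{\ell j}|\le e^{\epsilon M}$ for
$|\arg\beta|\le\phi$, where
\[
 \epsilon=C\Big(\frac1m+\frac{m^2}{\xi'^3}\ln\frac1{\cos2\phi}\Big).
\]
Slit this sector along $\{\beta>0:\xi(\beta)\ge\xi\}$. A power map
takes it to the right half-plane slit along $(0,1]$. There the slit has
harmonic measure $\frac2\pi\arcsin(1/t)$ at a real point $t>1$. So at
real points with $\xi'\le\xi(\beta)<\xi$ the harmonic measure is at
least
\[
 w=\frac2\pi\,e^{-\pi\Delta/2\phi}.
\]
The two-constants theorem gives $|u|\le e^{-M}+2e^{(\epsilon-w)M}$ at
these points. If $\epsilon\le w/4$ and $wM$ is large, we obtain the
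bound $(\xi-\Delta,\,m+\ln(w/2))$.

\emph{Wide sectors.} Let $\Gamma>\alpha$ be a constant, to be chosen
below. Fix $\phi$ and $\alpha'$ with $2<\pi/2\phi<\alpha'<\alpha$. Then
fix $\Delta$ so large that $w/2\ge e^{-\alpha'\Delta}$. One step leads
from $(\xi,m)$ to $(\xi-\Delta,m-\alpha'\Delta)$, and it conserves
$m-\alpha'\xi=(\alpha-\alpha')\xi_0$. As long as $m<\Gamma\xi$, both
$\xi$ and $m$ are of order $\xi_0$. Then $\epsilon=O(1/\xi_0)$, and the
step is allowed. We thus reach a bound $(\xi_1,m_1)$ with
$m_1\ge\Gamma\xi_1$ and $m_1\ge(\alpha-\alpha')\xi_0$.

\emph{Narrow sectors.} From here on we take
\[
 \Delta=\phi=c_1\min(1,\xi^{3/2}/m),
\]
and shorten $\Delta$ in the last step so that it ends at $\xi=1$. Now
$w\ge\frac2\pi e^{-\pi/2}>2e^{-3}$ and $\epsilon\le C/m+Cc_1^2$. Fix
$c_1$ small, independently of $\Gamma$. As long as $m\ge m_1/\Gamma$,
we have $\xi\le m$, the step is allowed, and it lowers $m$ by $3$.

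We sum $1/m$ over the unshortened steps of this kind. At most
$\xi_1/c_1$ of them have $\phi=c_1$, and these contribute at most
$1/c_1$. Each of the others raises $\xi^{-1/2}$ by at least $c_1/2m$.
Since $\xi^{-1/2}\le1$, they contribute at most $2/c_1$. On the other
hand, if $m$ descended from $m_1$ to $m_1/\Gamma$, the sum would be
$\frac13\ln\Gamma+o(1)$. For $\ln\Gamma\ge10/c_1$ this is impossible.

So $\xi=1$ is reached with $m\ge m_1/\Gamma-3$. Letting
$\xi_0\to\infty$ gives $u=0$.
\end{proof}

Suppose now that $\tilde f/\beta\in\cQ$ and that $\tilde f$ satisfies
(\ref{sum}) with the same $b$. Taking $R=\beta^{-1/10}$ gives
$|f-\tilde f|\le2\exp(-\beta^{-11/5}/3)$ for small $\beta$. So
Lemma~\ref{l3} applies to $(f-\tilde f)/\beta$ with $\alpha=2.1$, and
$\tilde f=f$. Since $b$ is fixed on $\R$ by the $a_n$, this completes
the proof of Theorem~\ref{t3}.

\section{Summary and Conclusions}

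The Gaussian link action on a hypercubic lattice does not belong to the
class of interactions for which the QDLCE converges. The coefficients
grow factorially, at an exponential rate that is bounded independently
of $d$ and $p$. The Borel singularity at $\pm i\pi/2$ comes from the
two arrangements of couplings whose energy takes only two values, the
single bond and the frustrated plaquette.

The graphical expansion does converge in the Borel plane, along the
whole real axis. Its truncated Borel integral gives the quenched free
energy up to an error smaller than every $e^{-S/\beta^2}$. In two and
three dimensions the series determines the free energy exactly,
throughout the range (\ref{range}). In that range the free energy
cannot differ from an analytic function by a term that is flat at some
temperature, which is the form usually associated with a Griffiths
singularity.

Several questions remain open. We have not shown that $f$ is real
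analytic, or that the untruncated Borel integral converges. For
$d\ge3$ we have not excluded further singularities of $b$ in
$|r|\le\pi/2$. Planarity entered only in Lemma~\ref{l2}(c), so that
statement would give (\ref{large}) in any dimension in which it holds.
For $d\ge4$ the bound (\ref{dc}) is too weak for quasi-analyticity, and
Theorem~\ref{t2} is the best reconstruction that we obtain.

\end{document}
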